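\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cO}{\mathcal O}
\newcommand{\jc}{\mathcal J}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}

\begin{document}

\title[Bigrassmannian permutations and growth]
{Bigrassmannian permutations and growth of quotients of Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ko, Mazorchuk and Mr{\dj}en
which describes, in type $A$, the socle of the quotient of the dominant Verma
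module by a Verma submodule. The proof compares the growth of this quotient
with the number of bigrassmannian permutations, which is the height of $2\rho$.
It needs only textbook properties of Verma modules and of wall-crossing functors.
The Kazhdan-Lusztig theorem, Koszulity and twisting functors are not used.
\end{abstract}

\maketitle

\section{Introduction, motivation and description of the result}\label{s1}

\subsection{Setup}\label{s1.1}

Let $n\geq 2$. The symmetric group $S_n$ has simple reflections $s_i=(i,i+1)$,
length function $\ell$, Bruhat order $\leq$, identity $e$ and longest element $w_0$.
A simple reflection $s$ is a {\em left descent} of $w$ if $sw<w$ and a
{\em left ascent} otherwise, and likewise on the right. Let $\B_n^{(i,j)}$ be the
set of permutations with left descent set $\{s_i\}$ and right descent set $\{s_j\}$.
The union $\B_n$ of these sets is the set of {\em bigrassmannian} permutations.
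For $w\in S_n$, put $\B(w):=\{b\in\B_n: b\leq w\}$.

Let $\mathfrak g=\mathfrak{sl}_n(\mathbb C)=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$,
let $2\rho$ be the sum of the positive roots, and let $\cO_0$ be the principal block
of the BGG category $\cO$. We write $\Delta_w$ for the Verma module of highest weight
$w\rho-\rho$ and $L_w$ for its simple top. Each $\Delta_w$ embeds into $\Delta_e$,
uniquely up to a scalar, and we identify it with its image.

Let $\jc$ be the set of all $x\neq w_0$ for which $w_0x$ has only one reduced
expression. This is the {\em penultimate two-sided cell}, see
\cite[Proposition~3.8]{Lu} and \cite[Subsection~2.2]{KMM2}; we work with the
description just given and need nothing else about cells. The indices in a reduced
expression which admits no braid move change monotonically, in steps of one.
Hence $\jc$ consists of the elements
\[
w_{i,j}:=w_0\,s_{n-i}\cdots s_j,\qquad 1\leq i,j\leq n-1,
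\]
where the indices run in this way from $n-i$ to $j$. The only left ascent of $w_{i,j}$
is $s_i$, and its only right ascent is $s_j$.

A module $L_x$ may occur in $\Delta_e$ several times, and we have to tell the
occurrences apart. A {\em simple subquotient} of $\Delta_e$ is given by submodules
$N\subset M\subset\Delta_e$ with $M/N$ simple. As in the Jordan-H\"older theorem, we
identify $M/N$ with $M'/N'$ if $M\subset M'$, $N\subset N'$ and the induced map
$M/N\to M'/N'$ is an isomorphism, and we pass to the equivalence relation which this
generates. The simple subquotients of $\Delta_e/\Delta_w$ are those having a
representative with $\Delta_w\subset N$. We call $M/N$ {\em penultimate} if it is
isomorphic to $L_x$ for some $x\in\jc$. In \cite{KMM1}, occurrences are told apart by
their degrees. Subsection~\ref{s3.1} shows that the two conventions agree for
penultimate subquotients.

\subsection{Motivation}\label{s1.2}

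Ko, Mazorchuk and Mr{\dj}en discovered in \cite{KMM1} that $\B_n$ and $\jc$ control
the socle of $\Delta_e/\Delta_w$. Their theorem computes first extensions from simple
modules to Verma modules, and it underlies the later work \cite{Ko,KMM2} on
intersections of Verma modules.

The proof in \cite{KMM1}, which is the only one we know of, has two main parts.
The first restricts the possible socles by means of rigidity of $\Delta_e$, derived
twisting functors and an equivalence of Soergel. The second uses the Kazhdan-Lusztig
theorem and computes the Kazhdan-Lusztig polynomials attached to $\jc$, with the help
of the inversion formula and Lusztig's $\mathbf a$-function. The resulting
multiplicities are then observed to add up to $|\B_n|$. Our aim is to explain this
coincidence directly. Once that is done, none of the tools just listed is needed.

\subsection{Description of the main result}\label{s1.3}

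We prove \cite[Theorem~1]{KMM1} in full.

\begin{theorem}[Ko, Mazorchuk, Mr{\dj}en]\label{thm1}
Let $w\in S_n$.
\begin{enumerate}[$($i$)$]
\item\label{t1} The socle of $\Delta_e/\Delta_w$ is simple exactly when $w$ is
bigrassmannian.
\item\label{t2} The assignment $b\mapsto\soc(\Delta_e/\Delta_b)$ is a bijection from
$\B_n$ to the set of penultimate subquotients of $\Delta_e$.
\item\label{t3} This bijection takes $\B(w)$ onto the set of penultimate subquotients
of $\Delta_e/\Delta_w$.
\item\label{t4} The socle of $\Delta_e/\Delta_w$ is the direct sum of the subquotients
assigned to the Bruhat maximal elements of $\B(w)$, each taken once.
\end{enumerate}
\end{theorem}

The proof uses an additive, non-negative function $m$ on modules, which measures the
growth of weight spaces. The character of a Verma module shows that
$m(\Delta_e/\Delta_{w_0})$ is the height of $2\rho$, and this height equals $|\B_n|$.
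On the other hand, every bigrassmannian permutation produces its own composition
factor of $\Delta_e/\Delta_{w_0}$ with $m\geq 1$. So there is no room for any other
composition factor with $m>0$. This one count leads both to the list of simple modules
which occur in the socles and to their multiplicities in $\Delta_e$.

\subsection{Relation to earlier work}\label{s1.4}

The statement of Lemma~\ref{lemasc} is \cite[Proposition~6]{KMM1} together with its
right-handed version; we give a different proof. The idea of excluding a socle
constituent by passing to an intermediate Verma module, used in Corollary~\ref{corsoc},
comes from \cite[Subsection~2.4]{KMM1} and \cite[Subsection~2.3]{KMM2}.
The function $m$ is a variant of the classical Bernstein degree, taken in
Gelfand-Kirillov dimension $\dim\mathfrak n_--1$, and Lemma~\ref{lemgrowth} is a
numerical form of the easy half of Irving's description \cite{Ir} of socles of
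parabolic Verma modules. Lemma~\ref{lemtheta} is standard. The combinatorics in
Lemma~\ref{lemcomb} is also known, see \cite{LS,Kob,EH}. A correspondence between
submodules and subsets of $\B_n$, similar to that of Lemma~\ref{lemD}, appears in
\cite{Ko} as a consequence of Theorem~\ref{thm1}. All these lemmas are proved below.

\section{Proof of the main result}\label{s2}

\subsection{Tools from category $\cO$}\label{s2.1}

We use the following facts from \cite[Chapters~1, 4, 5 and 7]{Hu}.

{\bf (A) Verma modules.}
Objects of $\cO$ have finite length, and their characters are finite integral
combinations of characters of Verma modules. The three conditions $x\geq w$,
$\Delta_x\subset\Delta_w$ and $[\Delta_w:L_x]\neq0$ are equivalent. Every $\Delta_w$
has socle $L_{w_0}=\Delta_{w_0}$.

{\bf (B) Wall-crossing.}
For a simple reflection $s$, there is an exact self-adjoint endofunctor $\theta_s$ of
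$\cO_0$ such that $\theta_sM$ is a summand of $E\otimes M$ for some finite dimensional
module $E$. If $ws>w$, then $\theta_sL_w=0$ and
$\theta_s\Delta_w\cong\theta_s\Delta_{ws}$, and there is an exact sequence
\begin{equation}\label{eqwall}
0\to\Delta_w\to\theta_s\Delta_w\to\Delta_{ws}\to0.
\end{equation}

{\bf (C) Restriction to $\mathfrak{sl}_2$.}
Let $s$ be the reflection in a simple root $\alpha$, let
$\mathfrak a\cong\mathfrak{sl}_2$ be the corresponding subalgebra, and let $f$ be a
root vector for $-\alpha$. The other negative root spaces span a subalgebra
$\mathfrak u$, which is normalized by $\mathfrak a+\mathfrak h$. Assume $sw>w$. Then a
highest weight vector $v\in\Delta_w$ generates a Verma $\mathfrak a$-module
$\Delta^{\mathfrak a}(k)$ with $k\in\mathbb Z_{\geq0}$, and $f^{k+1}v$ generates
$\Delta_{sw}$ over $\mathfrak g$. By the PBW theorem, multiplication gives isomorphisms
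\begin{equation}\label{eqpbw}
\Delta_w\cong U(\mathfrak u)\otimes\Delta^{\mathfrak a}(k),\qquad
\Delta_w/\Delta_{sw}\cong U(\mathfrak u)\otimes L^{\mathfrak a}(k).
\end{equation}
Here $L^{\mathfrak a}(k)$ is the simple $\mathfrak a$-module of dimension $k+1$, the
algebra $U(\mathfrak u)$ acts by left multiplication, and $\mathfrak a+\mathfrak h$
acts diagonally, with the adjoint action on $U(\mathfrak u)$.

\begin{lemma}\label{lemtheta}
If $xs>x$, then $L_x$ is a composition factor of $\theta_sL_{xs}$.
\end{lemma}

\begin{proof}
By (B), $L_x$ occurs in $\theta_s\Delta_{xs}$, and hence in $\theta_sL_z$ for some
$z\geq xs$. As $\theta_sL_z\neq0$, we have $zs<z$. Now $L_x$ occurs in
$\theta_s\Delta_z$, so \eqref{eqwall} and (A) give $x\geq zs$. Thus
$\ell(z)\leq\ell(x)+1=\ell(xs)$, which forces $z=xs$.
\end{proof}

\subsection{Growth}\label{s2.2}

Let $\hgt$ be the linear function on $\mathfrak h^*$ which equals $1$ on every simple
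root. For $M\in\cO$ with integral weights and for $0<q<1$, set
\[
\chi_M(q):=\prod_{\beta>0}(1-q^{\hgt\beta})\cdot\sum_\mu\dim M_\mu\;q^{-\hgt\mu},
\]
where the product is over the positive roots. For the Verma module of highest weight
$\lambda$, this equals $q^{-\hgt\lambda}$. By (A), $\chi_M$ is therefore a Laurent
polynomial in $q^{1/2}$. It is non-negative on $(0,1)$, so we can define
\[
m(M):=\lim_{q\to1^-}\frac{\chi_M(q)}{1-q}\in[0,\infty].
\]
The function $m$ is additive on short exact sequences, and
$m(E\otimes M)=\dim E\cdot m(M)$ for finite dimensional $E\neq 0$. From
$\chi_{\Delta_w}=q^{\hgt(\rho-w\rho)}$ we get
\begin{equation}\label{eqm}
m(L_{w_0})=\infty\qquad\text{and}\qquad m(\Delta_e/\Delta_w)=\hgt(\rho-w\rho).
\end{equation}

\subsection{Two constraints on the socle}\label{s2.3}

\begin{lemma}\label{lemgrowth}
If $L_x$ embeds into $\Delta_e/\Delta_w$, then $x\neq w_0$ and $m(L_x)\geq1$.
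\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqm}. A reduced expression of $w$ gives a
filtration of $\Delta_e/\Delta_w$ with layers of the form $\Delta_y/\Delta_{sy}$, where
$sy>y$, and $L_x$ embeds into one of these layers. By \eqref{eqpbw}, that layer is free
over the domain $U(\mathfrak u)$ attached to $s$. So a non-zero vector of $L_x$, of
weight $\mu$ say, generates a free $U(\mathfrak u)$-submodule of $L_x$. Since
$\mathfrak u$ omits only the root $-\alpha$, this gives
$\chi_{L_x}(q)\geq q^{-\hgt\mu}(1-q)$.
\end{proof}

\begin{lemma}\label{lemasc}
If $L_x$ embeds into $\Delta_e/\Delta_w$, then every right ascent of $x$ is a right
descent of $w$, and every left ascent of $x$ is a left descent of $w$.
\end{lemma}

\begin{proof}
By assumption, there is a submodule $M\subset\Delta_e$ with an exact sequence
\begin{equation}\label{eqM}
0\to\Delta_w\to M\to L_x\to0.
\end{equation}
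Suppose that $xs>x$ and $ws>w$. Since $x\neq w_0$, we have $\Hom(L_x,\Delta_{ws})=0$.
Also,
\[
\Ext^1_{\cO}(L_x,\theta_s\Delta_w)\cong\Ext^1_{\cO}(\theta_sL_x,\Delta_w)=0.
\]
Hence $\Ext^1_{\cO}(L_x,\Delta_w)=0$ by \eqref{eqwall}. So \eqref{eqM} splits and
$L_x$ embeds into $\Delta_e$, contrary to (A).

For the left-handed claim, we first note that $\Ext^1(V,\Delta^{\mathfrak a}(k))=0$ in
category $\cO$ for $\mathfrak a$ whenever $V$ is finite dimensional and
$k\in\mathbb Z_{\geq0}$. Indeed, we may assume that $V$ is simple and, by the action
of the Casimir element, that $V=L^{\mathfrak a}(k)$. Given an extension, lift the
highest weight vector of $V$ to a vector $v'$ of weight $k$, and let $v$ be a highest
weight vector of $\Delta^{\mathfrak a}(k)$. Then $f^{k+1}v'=cf^{k+1}v$ for some scalar
$c$. As $k$ is the highest weight of the extension, $v'-cv$ generates a copy of $V$,
which splits it.

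Now suppose that $sx>x$ and $sw>w$, and use the notation of (C). The subspace
$\mathfrak z:=\ker\alpha\subset\mathfrak h$ commutes with $\mathfrak a$. The
$\mathfrak z$-weight spaces of $U(\mathfrak u)$ are finite dimensional, because the
element of $\mathfrak z$ on which all other simple roots equal $1$ has only negative
eigenvalues on $\mathfrak u$. Apply \eqref{eqpbw} to $\Delta_w$ and to
$\Delta_x/\Delta_{sx}$, of which $L_x$ is a quotient. We find that a suitable
$\mathfrak z$-weight space of \eqref{eqM} is an exact sequence of
$\mathfrak a$-modules
\[
0\to E\otimes\Delta^{\mathfrak a}(k)\to M'\to F\to0,
\]
with $E$ and $F$ finite dimensional, $F\neq0$ and $k\geq0$. It splits, since
\[
\Ext^1(F,E\otimes\Delta^{\mathfrak a}(k))\cong
\Ext^1(E^*\otimes F,\Delta^{\mathfrak a}(k))=0.
\]
So $F$ embeds into $\Delta_e$. This is impossible, as $f$ acts nilpotently on $F$ and
injectively on $\Delta_e$.
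\end{proof}

\subsection{Tools from combinatorics}\label{s2.4}

\begin{lemma}\label{lemcomb}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item\label{c1} Each $\B_n^{(i,j)}$ is non-empty, and its elements can be listed as
$b_1,\dots,b_d$ so that, with $b_0:=e$, we have $b_{t-1}\leq s_ib_t<b_t$ for
$1\leq t\leq d$.
\item\label{c2} We have $|\B_n|=\hgt(2\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i,j$ and put $r(w):=|\{a\leq j:w(a)\leq i\}|$. A permutation $w$ has no right
descent other than $s_j$ exactly when, in one-line notation, its first $j$ entries
increase and so do the remaining ones. It has no left descent other than $s_i$ exactly
when the values $1,\dots,i$ appear in order and so do the remaining ones. The
permutations with both properties are thus
\[
\pi_r:=(1,\dots,r,\;\; i+1,\dots,i+j-r,\;\; r+1,\dots,i,\;\; i+j-r+1,\dots,n),
\]
where $\max(0,i+j-n)\leq r\leq\min(i,j)$, and we have $r(\pi_r)=r$. The largest value
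of $r$ gives $e$. The other values, of which there is at least one, give
$\B_n^{(i,j)}$.

Removing from $w$ a left descent other than $s_i$, or a right descent other than $s_j$,
does not change $r(w)$. Repeating this shows that $\pi_{r(w)}\leq w$ for every $w$. If
$r<\min(i,j)$, then $i+1$ is among the first $j$ entries of $\pi_r$ and $i$ is not, so
$r(s_i\pi_r)=r+1$. Hence $\pi_{r+1}\leq s_i\pi_r<\pi_r$, which proves \eqref{c1}.

Sending $\pi_r\in\B_n^{(i,j)}$ to $(r+1,\,i,\,i+j-r)$ identifies $\B_n$ with the set of
triples $(a,i,c)$ such that $1\leq a\leq i<c\leq n$. For fixed $a<c$, the number of
these triples is $c-a$, the height of the root $\varepsilon_a-\varepsilon_c$. Summing
over the positive roots proves \eqref{c2}.
\end{proof}

For each pair $(i,j)$, Lemma~\ref{lemcomb}\eqref{c1} gives a filtration
\begin{equation}\label{eqfilt}
\Delta_e=\Delta_{b_0}\supset\Delta_{b_1}\supset\dots\supset\Delta_{b_d}.
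\end{equation}
We denote its layers by $Q_t:=\Delta_{b_{t-1}}/\Delta_{b_t}$, for $1\leq t\leq d$.
Each $Q_t$ is a non-zero submodule of $\Delta_e/\Delta_{b_t}$.

\subsection{The count}\label{s2.5}

\begin{proposition}\label{propcount}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item\label{p1} Let $x\neq w_0$. Then $m(L_x)=1$ if $x\in\jc$, and $m(L_x)=0$ otherwise.
\item\label{p2} The module $L_{w_{i,j}}$ occurs exactly once in each layer $Q_t$ of
\eqref{eqfilt}, and it does not occur in $\Delta_{b_d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X:=\{x\neq w_0:m(L_x)>0\}$. Let $X^{(i,j)}$ consist of those $x\in X$ whose left
ascent set is $\{s_i\}$ and whose right ascent set is $\{s_j\}$.

Fix $(i,j)$ and choose a simple submodule $L_{x_t}$ in each $Q_t$. By
Lemma~\ref{lemgrowth}, $m(L_{x_t})\geq1$ and $x_t\neq w_0$. In particular, $x_t$ has an
ascent on each side, so $x_t\in X^{(i,j)}$ by Lemma~\ref{lemasc}. Therefore
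\begin{equation}\label{eqlow}
\sum_{x\in X^{(i,j)}}[\Delta_e:L_x]\,m(L_x)\;\geq\;\sum_{t=1}^dm(L_{x_t})
\;\geq\;d=|\B_n^{(i,j)}|.
\end{equation}
On the other hand, by \eqref{eqm} and Lemma~\ref{lemcomb}\eqref{c2},
\begin{equation}\label{eqtot}
\sum_{x\in X}[\Delta_e:L_x]\,m(L_x)=m(\Delta_e/\Delta_{w_0})=\hgt(2\rho)=|\B_n|.
\end{equation}
The sets $X^{(i,j)}$ are disjoint, and every summand in \eqref{eqtot} is positive by
(A). Summing \eqref{eqlow} over all $(i,j)$, we conclude that equality holds throughout
\eqref{eqlow} and that $X$ is the union of the $X^{(i,j)}$.

Thus every $x\in X$ has a unique right ascent $s$, that is, all reduced expressions of
$w_0x$ end in the same letter $s$. Lemma~\ref{lemtheta} and (B) give
\[
0<m(L_x)\leq m(\theta_sL_{xs})\leq\dim E\cdot m(L_{xs}),
\]
so $xs\in X\cup\{w_0\}$. By induction on $\ell(w_0x)$, the element $w_0x$ has only one
reduced expression. Hence $X\subset\jc$. As $X^{(i,j)}$ contains $x_1$, it equals
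$\{w_{i,j}\}$. So $X=\jc$ and $x_t=w_{i,j}$ for all $t$.

The equalities in \eqref{eqlow} now say that $m(L_{w_{i,j}})=1$ and
$[\Delta_e:L_{w_{i,j}}]=d$. This proves \eqref{p1}. It also proves \eqref{p2}, since
each of the $d$ layers contains $L_{w_{i,j}}$.
\end{proof}

\begin{corollary}\label{corsoc}
For $w\in S_n$, every simple submodule of $\Delta_e/\Delta_w$ is penultimate.
For $b\in\B_n^{(i,j)}$, we have $\soc(\Delta_e/\Delta_b)\cong L_{w_{i,j}}$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lemgrowth} and
Proposition~\ref{propcount}\eqref{p1}. Let $b=b_t$. By Lemma~\ref{lemasc}, the socle of
$\Delta_e/\Delta_b$ is then a sum of copies of $L_{w_{i,j}}$. By the same lemma,
$L_{w_{i,j}}$ does not embed into $\Delta_e/\Delta_{s_ib}$, because $s_i$ is not a left
descent of $s_ib$. So the socle lies in $\Delta_{s_ib}/\Delta_b$, which is contained in
$Q_t$ by Lemma~\ref{lemcomb}\eqref{c1}. It is therefore simple, by
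Proposition~\ref{propcount}\eqref{p2}.
\end{proof}

For a submodule $M\subset\Delta_e$, put
\[
\D(M):=\{b\in\B_n:M\not\subset\Delta_b\}.
\]
This set grows with $M$, and $\D(\Delta_w)=\B_n\setminus\B(w)$ by (A).

\begin{lemma}\label{lemD}
For all submodules $M,N\subset\Delta_e$, we have
\[
|\D(M)|=\sum_{x\in\jc}[M:L_x]\qquad\text{and}\qquad\D(M\cap N)=\D(M)\cap\D(N).
\]
\end{lemma}

\begin{proof}
Fix $(i,j)$ and intersect \eqref{eqfilt} with $M$. The $t$-th layer of the resulting
filtration is isomorphic to $\overline M\cap Q_t$, where $\overline M$ is the image of
$M$ in $\Delta_e/\Delta_{b_t}$. If $b_t\notin\D(M)$, this layer is zero. Otherwise both
$\overline M$ and $Q_t$ are non-zero, so both contain the simple socle $L_{w_{i,j}}$ of
$\Delta_e/\Delta_{b_t}$. Proposition~\ref{propcount}\eqref{p2} now gives
$[M:L_{w_{i,j}}]=|\D(M)\cap\B_n^{(i,j)}|$. Summing over $(i,j)$ proves the first formula.

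Clearly, $\D(M+N)=\D(M)\cup\D(N)$ and $\D(M\cap N)\subset\D(M)\cap\D(N)$. The first
formula gives $|\D(M\cap N)|=|\D(M)|+|\D(N)|-|\D(M+N)|$, so this inclusion is an equality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}\eqref{t1} and \eqref{t2}}\label{s2.6}

Let $M/N$ be a penultimate subquotient of $\Delta_e$. By Lemma~\ref{lemD}, there is
exactly one $b\in\B_n$ such that
\begin{equation}\label{eqlabel}
N\subset\Delta_b\qquad\text{and}\qquad M\not\subset\Delta_b.
\end{equation}
We call $b$ the {\em label} of $M/N$. If inclusions $M\subset M'$ and $N\subset N'$
induce an isomorphism $M/N\cong M'/N'$, then $M'=M+N'$, so the label of $M'/N'$ also
satisfies \eqref{eqlabel}. Hence identified subquotients have the same label.

By Corollary~\ref{corsoc}, $\soc(\Delta_e/\Delta_b)$ is a penultimate subquotient for
every $b\in\B_n$, and its label is evidently $b$. Conversely, if $M/N$ has label $b$,
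then \eqref{eqlabel} says that the natural map $M/N\to\Delta_e/\Delta_b$ is defined and
non-zero. This map identifies $M/N$ with $\soc(\Delta_e/\Delta_b)$. So taking the label
is inverse to the assignment in \eqref{t2}, which proves \eqref{t2}.

One direction of \eqref{t1} is in Corollary~\ref{corsoc}. For the other, suppose that
$\soc(\Delta_e/\Delta_w)$ is simple. It is penultimate, so it has a label $b$. The
projection $\Delta_e/\Delta_w\to\Delta_e/\Delta_b$ is injective on the socle, and hence
injective. Thus $\Delta_w=\Delta_b$ and $w=b\in\B_n$. \qed

\subsection{Proof of Theorem~\ref{thm1}\eqref{t3} and \eqref{t4}}\label{s2.7}

If $\Delta_w\subset N$ and $M/N$ has label $b$, then $\Delta_w\subset\Delta_b$, that is,
$b\leq w$. Conversely, if $b\leq w$, then $\soc(\Delta_e/\Delta_b)$ is a subquotient of
$\Delta_e/\Delta_w$. This proves \eqref{t3}.

By Corollary~\ref{corsoc}, every simple submodule $M/\Delta_w$ of $\Delta_e/\Delta_w$
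has a label $b\in\B(w)$. If $c\in\B(w)$ and $c\geq b$, then
$\Delta_w\subset\Delta_c\subset\Delta_b$. So $c$ is also a label of $M/\Delta_w$, and
$c=b$. Thus $b$ is maximal in $\B(w)$. A different simple submodule $M'/\Delta_w$ has a
different label, because $\D(M)\cap\D(M')=\D(\Delta_w)$ by Lemma~\ref{lemD}.

It remains to show that every maximal element $b$ of $\B(w)$ arises in this way. Let
\[
K:=\bigcap_{c\in\B(w)\setminus\{b\}}\Delta_c\;\supset\;\Delta_w,
\]
where the empty intersection is $\Delta_e$. By maximality, $b\not\leq c$, that is,
$b\in\D(\Delta_c)$, for each $c$ occurring here. Lemma~\ref{lemD} gives $b\in\D(K)$, so
$K\neq\Delta_w$. The label of a simple submodule of $K/\Delta_w$ lies in
$\B(w)\cap\D(K)=\{b\}$. This proves \eqref{t4} and completes the proof of
Theorem~\ref{thm1}. \qed

\section{Further remarks}\label{s3}

\subsection{The graded picture}\label{s3.1}

The graded reading of Theorem~\ref{thm1} in \cite{KMM1} needs, in addition, only the
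existence of the grading. The category $\cO_0$ is equivalent to the category of finite
dimensional modules over a non-negatively graded algebra with semisimple degree zero
part, and Verma modules have graded lifts, see \cite{BGS}. Since
$\Hom(\Delta_w,\Delta_e)$ is one-dimensional, each $\Delta_w$ is a graded submodule of
$\Delta_e$.

For $b\in\B_n$, let $\delta(b)$ be the largest degree occurring in $\Delta_e/\Delta_b$.
The component of that degree is a semisimple submodule, so it is the simple socle. If
$b<c$ in $\B_n$, then the projection $\Delta_e/\Delta_c\to\Delta_e/\Delta_b$ kills the
socle, and hence $\delta(b)<\delta(c)$. Since $\B_n^{(i,j)}$ is a chain, the
$|\B_n^{(i,j)}|$ occurrences of $L_{w_{i,j}}$ in $\Delta_e$ lie in pairwise different
degrees. Moreover, a graded subquotient with label $b$ maps homogeneously onto
$\soc(\Delta_e/\Delta_b)$. So two graded penultimate subquotients are identified in the
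sense of Subsection~\ref{s1.1} exactly when they are isomorphic as graded modules, and
Theorem~\ref{thm1} holds in the graded sense as well. The values of $\delta$ are not
part of the theorem, and we do not recompute them; see \cite[Subsection~4.2]{KMM1}.

\subsection{Kobayashi's formula}\label{s3.2}

By Proposition~\ref{propcount}\eqref{p1}, $m(\Delta_e/\Delta_w)$ is the number of
penultimate composition factors of $\Delta_e/\Delta_w$. With Lemma~\ref{lemD} and
\eqref{eqm}, this gives
\[
|\B(w)|=\hgt(\rho-w\rho)=\frac12\sum_{a=1}^n\bigl(w(a)-a\bigr)^2.
\]
This formula is due to Kobayashi \cite{Kob}. It thus expresses the growth of
$\Delta_e/\Delta_w$ in two ways.

\subsection{Where type $A$ is used}\label{s3.3}

Subsections~\ref{s2.1}--\ref{s2.3} apply to every semisimple Lie algebra. The count,
however, depends on Lemma~\ref{lemcomb}. Already in type $B_2$, there are six
bigrassmannian elements while $\hgt(2\rho)=7$. For what is known about the socles in
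other types, see \cite{KMM2}.

\end{document}
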